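# A short proof that approximate constraint satisfaction requires large LP relaxations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Lee, Raghavendra, and Steurer proved that, for approximating constraint satisfaction problems, linear programs of size $n^{d/2}$ do no better than $d$ rounds of the Sherali–Adams hierarchy. We give a one-page proof. It turns a Sherali–Adams solution directly into a feasible point of the given program, using a greedy choice and Azuma's inequality. It needs no LP duality, no entropy, and no approximation by juntas.

After one lemma is exchanged, the same construction gives the weakly exponential lower bounds of Kothari, Meka, and Raghavendra.

## 1 Introduction

Many approximation algorithms begin by solving a linear program (LP). To rule out such an algorithm for a particular LP, one exhibits a feasible point whose objective value is far above the true optimum. Ruling out *every* small LP looks like a different kind of task, since one knows nothing about the constraints that the point must satisfy.

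For constraint satisfaction problems (CSPs), this task was carried out by Chan, Lee, Raghavendra, and Steurer [CLRS13]. They showed that any integrality gap for $d$ rounds of the Sherali–Adams hierarchy [SA90] is inherited by all LP relaxations of size $n^{d/2}$. Together with known gaps for the hierarchy [CMM09, Gri01, Sch08], this means that polynomial-sized LPs cannot beat the factor $\frac12$ for Max Cut or the factor $\frac78$ for Max 3-Sat.

We show that one can still argue by exhibiting a feasible point. Place a Sherali–Adams solution on a random set of variables. With very high probability, it nearly satisfies any one valid inequality. A union bound handles all the inequalities of a small LP at once, and a small perturbation makes the point exactly feasible.

Section 1.2 illustrates this for Max Cut, and Section 2 fixes the definitions. Section 3 contains the entire proof of the main theorem. Section 4, which is not needed for that proof, treats LPs of weakly exponential size. Section 5 poses two questions.

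### 1.1 History and context

**Extended formulations.** Yannakakis [Yan91] related the size of LP formulations to nonnegative rank. This connection underlies the lower bounds for the TSP and matching polytopes [FMPTW12, Rot14], and it was extended to approximation in [BFPS12].

**Earlier proofs.** The proof in [CLRS13] has four steps:

1. Use Farkas' lemma to pass to a nonnegative factorization.
2. Set aside the factors with large supremum norm.
3. Approximate the other factors by juntas, using Chang's lemma.
4. Shrink the juntas by a random restriction.

The simplest earlier proof we know of is that of Lee, Raghavendra, and Steurer [LRS15, §7], also presented in Lee's course notes [Lee16]. It keeps this plan and carries out step 3 by entropy maximization. The notes state a lower bound of order $(n/\log n)^{d+1}$, so our bound of that order is not new.

Our proof keeps the planting idea of [CLRS13] and the counting in step 4. It has no factorization, treats all inequalities alike, and constructs no approximating function.

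Kothari, Meka, and Raghavendra [KMR17] obtained weakly exponential bounds through a decomposition theorem for rectangles. For semidefinite programs, see [LRS15] and the recent nearly exponential bounds of Kothari and Lin [KL26]. These start from Sum-of-Squares gaps, so they do not imply the theorem considered here.

**Sources of the ideas.** Representing a Sherali–Adams solution by a bounded signed density follows [CLRS13, LRS15]. Our greedy step is the one in the Erdős–Rado sunflower lemma [ER60]. The sets it selects play the part of the violated tests in [LRS15], and Azuma's inequality does the work of the entropy potential there. Our perturbation is a primal counterpart of the normalization in Fiorini's hyperplane separation bound (see [Rot14]). Ghosh [Gho26] also constructs a feasible point by a union bound, for a restricted class of LPs for optimization on the sphere. The sources for Section 4 are given there.

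### 1.2 Outline: Max Cut

Let $G$ be a graph on $m$ vertices whose maximum cut is overestimated by $d$ rounds of Sherali–Adams. The Sherali–Adams solution can be written as a weighting $D$ of the cuts of $G$. Some weights are negative, but the average weight remains nonnegative after any $d$ vertices have been assigned sides.

**A candidate point.** Consider an LP for graphs on $n\gg m$ vertices, and copy $G$ onto a set $S$ of $m$ of them. Each cut $x$ of the $n$ vertices is represented by a feasible point $\tilde x$. Average these points with the weights $D(x_S)$. By linearity, the result has the Sherali–Adams objective value, so only its feasibility is in doubt.

**One inequality.** If an inequality has slack $q(x)\ge0$ at $\tilde x$, then its slack at the candidate is $\mathbb E_x[D(x_S)q(x)]$. Suppose this is noticeably negative for many copies $S_1,S_2,\dots$, each sharing at most $d$ vertices with the union of the earlier ones.

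For a random cut $x$, each weight $D(x_{S_j})$ has nonnegative mean given the previous weights. Their average is therefore very rarely much below zero, and it cannot have a noticeably negative inner product with $q$. So every such sequence is short.

Taking a maximal sequence gives a small set of vertices that every offending copy meets in at least $d+1$ places. A random copy does this with probability roughly $n^{-(d+1)}$.

**All inequalities.** If there are far fewer than $n^{d+1}$ inequalities, some copy nearly satisfies all of them. To repair it, we mix in a little of the average of all cuts and, for each inequality, a little of the cut with the largest slack.

## 2 Background

For functions on $\{-1,1\}^n$, we write $\mathbb E$ for the uniform average, $\langle f,g\rangle=\mathbb E[fg]$, and $\chi_\alpha(x)=\prod_{i\in\alpha}x_i$. A *$d$-junta* is a function of at most $d$ coordinates. The model below is that of [CLRS13].

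**Constraint satisfaction problems.** Let $\Pi$ be a finite set of $k$-ary boolean predicates. An instance $\mathcal I$ of Max-$\Pi_n$ is a list of constraints, each applying a predicate from $\Pi$ to $k$ distinct variables out of $n$. We write $\mathcal I(x)$ for the fraction of constraints satisfied by $x\in\{-1,1\}^n$, and $\mathrm{opt}(\mathcal I)=\max_x\mathcal I(x)$.

A *planting* is a tuple $S=(s_1,\dots,s_m)$ of distinct elements of $[n]$. In unions and intersections we identify it with its set of entries. Put $x_S=(x_{s_1},\dots,x_{s_m})$, and for $f:\{-1,1\}^m\to\mathbb R$ put $f_S(x)=f(x_S)$. If $\mathcal I$ is an instance of Max-$\Pi_m$, then $\mathcal I_S$ is an instance of Max-$\Pi_n$ with the same optimum.

**Linear programming relaxations.** An *LP relaxation $\mathcal L$ of size $R\geq 1$* for Max-$\Pi_n$ consists of:

- vectors $\tilde x$ and $\tilde{\mathcal I}$ in a common Euclidean space, one for each assignment and one for each instance, with $\tilde{\mathcal I}\cdot\tilde x=\mathcal I(x)$;
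- a polyhedron $P=\{y: A_i\cdot y\le b_i \text{ for } i=1,\dots,R\}$ that contains every $\tilde x$.

Its value is $\mathcal L(\mathcal I)=\sup_{y\in P}\tilde{\mathcal I}\cdot y$. Its *slack functions* are $q_i(x)=b_i-A_i\cdot\tilde x\ge0$.

**$(c,s)$-approximation.** A relaxation achieves a *$(c,s)$-approximation* if its value is at most $c$ on every instance with $\mathrm{opt}(\mathcal I)\le s$.

### 2.1 Sherali–Adams relaxations for CSPs

Let $d\ge k$. A $d$-round Sherali–Adams solution on $m$ variables is a linear functional $\tilde{\mathbb E}$ on multilinear polynomials of degree at most $d$, with $\tilde{\mathbb E}1=1$ and $\tilde{\mathbb E}f\ge0$ for every nonnegative $d$-junta $f$. The value $\mathsf{SA}_d(\mathcal I)$ is the maximum of $\tilde{\mathbb E}\,\mathcal I$ over all solutions. It lies in $[0,1]$, because $\mathcal I$ and $1-\mathcal I$ are averages of nonnegative $k$-juntas.

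**Lemma 2.1.** *For every instance $\mathcal I$ of Max-$\Pi_m$ there is a function $D:\{-1,1\}^m\to\mathbb R$ such that:*

1. *$\mathbb E D=1$ and $\langle D,\mathcal I\rangle=\mathsf{SA}_d(\mathcal I)$.*
2. *$\langle D,f\rangle\ge0$ for every nonnegative $d$-junta $f$. In particular, $D$ has nonnegative mean after any $d$ or fewer of its arguments are fixed.*
3. *$|\langle D,\chi_\alpha\rangle|\le1$ for every $\alpha$, and $\|D\|_\infty\le 2m^d$.*

*Proof.* Take an optimal $\tilde{\mathbb E}$ and let $D=\sum_{|\alpha|\le d}(\tilde{\mathbb E}\chi_\alpha)\chi_\alpha$. Then $\langle D,f\rangle=\tilde{\mathbb E}f$ whenever $\deg f\le d$, which gives (1) and (2). Testing against $1\pm\chi_\alpha$ shows that each coefficient lies in $[-1,1]$, and there are at most $1+m^d$ of them. ∎

## 3 Sherali–Adams and general LPs

The following contains the main theorem of [CLRS13], their Theorem 3.1.

**Theorem 3.1 (Main).** *Let $\Pi$ be $k$-ary and let $d\ge k$. Suppose that, for some $m$, the $d$-round Sherali–Adams relaxation does not achieve a $(c,s)$-approximation for Max-$\Pi_m$. Then there is $\kappa>0$ such that, for all large $n$, no LP relaxation of size at most $\kappa(n/\ln n)^{d+1}$ achieves a $(c,s)$-approximation for Max-$\Pi_n$.*

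*In particular, no sequence of LP relaxations of size at most $n^{d/2}$ achieves a $(c,s)$-approximation for every $n$.*

The same proof allows $d$ to grow with $m$.

**Theorem 3.2.** *Suppose the hypothesis of Theorem 3.1 holds with $m\ge200$, and let $n\ge m^{10d}$. Then no LP relaxation of size at most $m^{d^2}$ achieves a $(c-\frac2m,s)$-approximation for Max-$\Pi_n$.*

This corresponds to Theorem 3.2 of [CLRS13]. The proof there also loses $o(1)$ in $c$, although the statement does not display the loss. Theorem 3.1 has no loss.

From now on, fix an instance $\mathcal I$ of Max-$\Pi_m$ with $\mathrm{opt}(\mathcal I)\le s$ and $\mathsf{SA}_d(\mathcal I)>c$. Take $D$ from Lemma 2.1 and set $B=2m^d$.

### 3.1 Random plantings vs. one inequality

We use one standard estimate, the Azuma–Hoeffding inequality [Hoe63, Azu67]. If $X_1,\dots,X_T$ take values in $[-B,B]$ and $\mathbb E[X_j\mid X_1,\dots,X_{j-1}]\ge0$ for each $j$, then for $\varepsilon>0$,

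$$\Pr\Big[\frac1T\sum_{j=1}^T X_j<-\varepsilon\Big]\le e^{-\varepsilon^2T/(2B^2)}. \tag{3.1}$$

(For $\theta>0$, convexity gives $e^{-\theta X_j}\le\cosh\theta B-\frac{X_j}{B}\sinh\theta B$. So the conditional mean of $e^{-\theta X_j}$ is at most $e^{\theta^2B^2/2}$. Apply Markov's inequality to $e^{-\theta\sum_j X_j}$ with $\theta=\varepsilon/B^2$.)

Let $\varepsilon,\delta\in(0,1)$. Call a planting $S$ *bad* for a function $q:\{-1,1\}^n\to\mathbb R_{\ge0}$ if

$$\langle D_S+\varepsilon,\,q\rangle<-\delta\|q\|_\infty .$$

Suppose $Z$ is an average of functions $D_S+\varepsilon$ with each $S$ bad for $q$. Since $Z\ge-B$, we have $-\delta\|q\|_\infty>\langle Z,q\rangle\ge-B\|q\|_\infty\Pr_x[Z(x)<0]$. Hence

$$\Pr_x[Z(x)<0]>\delta/B. \tag{3.2}$$

**Lemma 3.3.** *Let $T=\lceil 2B^2\varepsilon^{-2}\ln(B/\delta)\rceil$. For every $q\ge0$, a uniformly random planting is bad for $q$ with probability at most $(m^2T/n)^{d+1}$.*

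*Proof.* Choose bad plantings $S_1,S_2,\dots$ for as long as possible, subject to

$$|S_j\cap(S_1\cup\dots\cup S_{j-1})|\le d .$$

Suppose we reach $S_T$. Let $x$ be uniform and put $X_j=D(x_{S_j})$. Conditioning on the coordinates of $x$ in $S_1\cup\dots\cup S_{j-1}$ determines $X_1,\dots,X_{j-1}$. It fixes at most $d$ arguments of $X_j$ and leaves the others uniform. So $\mathbb E[X_j\mid X_1,\dots,X_{j-1}]\ge0$ by Lemma 2.1(2). By (3.1), the function $Z=\frac1T\sum_j(D_{S_j}+\varepsilon)$ is negative with probability at most $\delta/B$. This contradicts (3.2).

The process therefore stops earlier, and the union $J$ of the chosen plantings has $|J|\le mT$. Because it stopped, every bad planting has at least $d+1$ entries in $J$. A random planting has this property with probability at most

$$\binom m{d+1}\Big(\frac{|J|}n\Big)^{d+1}\le\Big(\frac{m^2T}{n}\Big)^{d+1}.\qquad ∎$$

### 3.2 A feasible point

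**Lemma 3.4.** *Let $\mathcal L$ be an LP relaxation of size $R$ for Max-$\Pi_n$, and let $\delta=\varepsilon/R$. If $S$ is bad for none of the slack functions $q_1,\dots,q_R$, then $\mathcal L(\mathcal I_S)\ge\mathsf{SA}_d(\mathcal I)-2\varepsilon$.*

*Proof.* Let $x^{(j)}$ be an assignment maximizing $q_j$, and define

$$y=\frac1{1+2\varepsilon}\Big(\mathbb E_x\big[(D(x_S)+\varepsilon)\,\tilde x\big]+\delta\sum_{j=1}^R\tilde x^{(j)}\Big).$$

The coefficients of the points $\tilde x$ sum to $1$, so affine functions can be evaluated at $y$ term by term. For each $i$,

$$(1+2\varepsilon)(b_i-A_i\cdot y)=\langle D_S+\varepsilon,q_i\rangle+\delta\sum_{j}q_i(x^{(j)})\ \ge\ \langle D_S+\varepsilon,q_i\rangle+\delta\|q_i\|_\infty\ \ge\ 0 .$$

Thus $y\in P$. Likewise, since $\mathcal I_S\ge0$,

$$(1+2\varepsilon)\,\tilde{\mathcal I}_S\cdot y\ \ge\ \langle D_S,\mathcal I_S\rangle=\mathsf{SA}_d(\mathcal I).$$

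The claim follows because $\mathsf{SA}_d(\mathcal I)\le1$. ∎

### 3.3 Proof of Main Theorem

Let $\mathcal L$ have size $R$, and put $\delta=\varepsilon/R$. Suppose that

$$R\,(m^2T/n)^{d+1}<1. \tag{3.3}$$

By Lemma 3.3 and a union bound, some planting $S$ is bad for no slack function. Lemma 3.4 then gives $\mathcal L(\mathcal I_S)\ge\mathsf{SA}_d(\mathcal I)-2\varepsilon$, while $\mathrm{opt}(\mathcal I_S)\le s$.

To prove Theorem 3.1, fix $\varepsilon\in(0,1)$ with $\mathsf{SA}_d(\mathcal I)-2\varepsilon>c$. For $R\le n^{d+1}$ we have $T\le C\ln n$, where $C\geq 1$ depends only on $m,d,\varepsilon$. So (3.3) holds whenever $R\le\kappa(n/\ln n)^{d+1}$, with $\kappa=\frac12(m^2C)^{-(d+1)}$. Then $\mathcal L(\mathcal I_S)>c$, as required. ∎

*Proof of Theorem 3.2.* Take $\varepsilon=1/m$. Then $B/\delta\le 2m^{d^2+d+1}\le m^{4d^2}$, and so

$$m^2T\le33\,d^2m^{2d+4}\ln m\le m^{7d}$$

for $m\ge200$. The left side of (3.3) is at most $m^{d^2-3d(d+1)}<1$. ∎

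**Remark 3.5.** The exponent $d+1$ in Theorem 3.1 cannot be raised in general. The $(d+1)$-round relaxation has $O(n^{d+1})$ inequalities, and it may achieve the approximation that $d$ rounds miss.

## 4 Weakly exponential linear programs

When $d$ grows, Lemma 3.3 forces $n$ to be exponential in $d$, because $T$ depends on $B^2$. We now replace it with a lemma in which $B$ enters only through its logarithm. This recovers the CSP theorem of [KMR17], with an additive loss of $2/m$ in $c$. (Their lifting theorem likewise shifts the function by $1/m$.)

**Theorem 4.1.** *Suppose the hypothesis of Theorem 3.1 holds with $m\ge2^{12}$ and $d\le m$, and let $n\ge m^9$. Then no LP relaxation of size at most $m^d$ achieves a $(c-\frac2m,s)$-approximation for Max-$\Pi_n$.*

The ingredients all have precedents:

- Fixing a maximal over-represented set of coordinates is the blockwise-density argument of [GLMWZ15].
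- Bounding the resulting Fourier terms by moment estimates is close to [GPW17], and especially to the use of hypercontractivity in [BR19].
- Absorbing low-degree errors into a nonnegative main term is in the spirit of [KMR17].

Here a single conditioning suffices, and the slack function is never decomposed.

We use Bonami's inequality [O'D14, Theorem 9.21]: if $g:\{-1,1\}^n\to\mathbb R$ has degree at most $t$ and $p\ge2$, then $\|g\|_p\le(p-1)^{t/2}\|g\|_2$.

Choose $m$ disjoint blocks of size $b$ in $[n]$. A *transversal* is a planting whose $i$th entry lies in the $i$th block. For $K\subseteq[m]$, write $S|_K=(s_i)_{i\in K}$.

**Lemma 4.2.** *Let $m\geq 2$, $\ell=\lfloor d/2\rfloor$, $p=\log_2(B/\delta)$, and $r=64pm^2/\varepsilon^2$. For every $q\ge0$, the fraction of transversals that are bad for $q$ is at most $(r/b)^{\ell+1}$.*

*Proof.* Suppose the fraction is $\rho>(r/b)^{\ell+1}$, so that $r<b$. Let $S$ be a uniformly random bad transversal. Choose a maximal $K\subseteq[m]$ such that $\Pr[S|_K=a]\ge r^{-|K|}$ for some $a$; the empty set qualifies. This probability is at most $b^{-|K|}/\rho$. Hence $(b/r)^{|K|}\le1/\rho$, which gives $|K|\le\ell$.

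Condition on $S|_K=a$ for the rest of the proof, and let $\beta$ range over subsets of $[m]\setminus K$. By maximality, $S|_\beta$ takes each value with probability at most $r^{-|\beta|}$. These probabilities are the coefficients of the degree-$|\beta|$ polynomial

$$g_\beta(x)=\mathbb E_S\,\chi_\beta(x_S).$$

Thus $\|g_\beta\|_2^2\le r^{-|\beta|}$. Since $p\ge2$, Bonami's inequality gives $\|g_\beta\|_p\le(p/r)^{|\beta|/2}=(\frac{\varepsilon}{8m})^{|\beta|}$. The function $G=\sum_{\beta\ne\emptyset}2^{|\beta|}|g_\beta|$ therefore satisfies

$$\|G\|_p\le\Big(1+\frac\varepsilon{4m}\Big)^m-1\le\frac\varepsilon2 .$$

By Markov's inequality, $\Pr_x[G(x)>\varepsilon]\le2^{-p}=\delta/B$.

Now fix $x$ with $G(x)\le\varepsilon$, and let $u=(x_{a_i})_{i\in K}$. Write the restriction of $D(z)$ to $z_K=u$ as $\sum_\beta c_\beta\chi_\beta(z)$. Then $c_\emptyset\ge0$ by Lemma 2.1(2), and the other coefficients are bounded as follows.

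- If $|\beta|\le\ell$, testing $D$ against the nonnegative $d$-juntas $\mathbf 1_{\{z_K=u\}}(1\pm\chi_\beta)$ gives $|c_\beta|\le c_\emptyset$.
- If $|\beta|>\ell$, then $|c_\beta|\le2^{|K|}\le2^{|\beta|}$, since $c_\beta$ is a signed sum of $2^{|K|}$ Fourier coefficients of $D$.

In both cases $|c_\beta|\le2^{|\beta|}(c_\emptyset+1)$. Therefore

$$\mathbb E_S\,D(x_S)=c_\emptyset+\sum_{\beta\ne\emptyset}c_\beta\, g_\beta(x)\ \ge\ c_\emptyset-(c_\emptyset+1)\,G(x)\ \ge\ -\varepsilon .$$

So $Z=\mathbb E_S[D_S+\varepsilon]$ is negative with probability at most $\delta/B$, contradicting (3.2). ∎

*Proof of Theorem 4.1.* Let $R\le m^d$, and take $b=m^8$, $\varepsilon=1/m$, and $\delta=\varepsilon/R$. Then $p\le4m\log_2m$, so $r\le256\,m^5\log_2m\le m^6$. By Lemma 4.2, the fraction of transversals that are bad for some slack function is at most

$$m^d\cdot m^{-2(\ell+1)}\le 1/m<1 .$$

Apply Lemma 3.4 to any other transversal. ∎

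## 5 Conclusion

For a fixed gap, Theorem 3.1 and Remark 3.5 leave only a polylogarithmic factor undetermined. That factor comes from taking $\delta=\varepsilon/R$ in Lemma 3.4.

**Question 5.1.** Does Theorem 3.1 hold for all LP relaxations of size $o(n^{d+1})$?

Our perturbation adds one assignment for each inequality. It does not apply as it stands to a spectrahedron, which may need infinitely many linear inequalities.

**Question 5.2.** Can the semidefinite lower bounds of [LRS15, KL26] be proved by constructing a feasible point in a similarly direct way?
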